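\documentclass[oneside,11pt]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SU}{\Omega^{SU}}

\title{On the $SU$-bordism classes of quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which $SU$-bordism classes contain a quasitoric manifold, answering a question of L\"u and Panov. These classes form the ideal of $SU$-flops, so we also obtain the integral form of a theorem that Totaro proved with $2$ inverted. The ideal is cut out by the complex elliptic genus and two parity conditions from real $K$-theory. Passing to real loci, we show that an oriented bordism class of positive dimension contains a small cover if and only if it has finite order.
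\end{abstract}

\maketitle

\section{Introduction}
A \emph{quasitoric manifold} is a toric manifold in the sense of Davis and Januszkiewicz \cite{DJ91}. We always equip it with an omniorientation, and hence with an invariant stably complex structure. Such manifolds generate the complex bordism ring $\Omega^U_*$ additively \cite{BR01}. A quasitoric manifold with $c_1=0$ is a \emph{quasitoric $SU$-manifold}. It is simply connected, so it has a well-defined class in $\SU_*$.

Buchstaber, Panov and Ray \cite{BPR10} showed that the complex elliptic genus $\varphi$ of Krichever and H\"ohn vanishes on quasitoric $SU$-manifolds of positive dimension, and that these manifolds bound in dimensions below $10$. L\"u and Wang \cite{LW16} found examples that do not bound. L\"u and Panov \cite{LP16} then found quasitoric polynomial generators of $\SU_*[\frac12]$ in every even dimension at least $10$. They asked which $SU$-bordism classes of dimension greater than $8$ can be represented by quasitoric $SU$-manifolds (see also the survey \cite{CLP19}).

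A second source of classes with $\varphi=0$ is the following. Let $A,B$ be complex bundles of rank $2$ over a closed stably complex manifold $Z$, possibly disconnected. The \emph{flop bundle} $E(Z,A,B)$ is the projective bundle $\pi\colon P(A\oplus B^*)\to Z$ with the stably complex structure
\begin{equation}\label{eq:flop}
\pi^*TZ\oplus\bigl(\pi^*A\otimes\mathcal{O}(1)\bigr)\oplus\bigl(\pi^*B\otimes\mathcal{O}(-1)\bigr).
\end{equation}
Its determinant is the pull-back of
\[\Lambda=\det TZ\otimes\det A\otimes\det B.\]
If a trivialization of $\Lambda$ is given, we call it an \emph{$SU$-flop bundle}. The classes of $SU$-flop bundles form an ideal of $\SU_*$. Totaro \cite{Tot00} showed that the two sides of a classical flop differ by a flop bundle, and proved the following.

\begin{thm}[\cite{Tot00}]\label{thm:Tot}
The kernel of $\varphi$ on $\SU_*[\frac12]$ is generated by $SU$-flop bundles.
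\end{thm}

To our knowledge, neither the question of L\"u and Panov nor the integral form of Theorem \ref{thm:Tot} has been settled. The difficulty lies at the prime $2$.

Our approach has a parallel in the work of Cai, Choi and Park \cite{CCP20} on the $KO$-groups of toric manifolds, which builds on Bahri and Bendersky \cite{BB00}. There the Bott sequence reduces the $2$-torsion to the homology of the differential $Sq^2$, and this homology is computed by halving degrees, which turns $Sq^2$ into $Sq^1$ on the real locus. We use this halving in Lemma \ref{lem:nonsplit} and in the proof of Theorem \ref{thm:real}.

Let $d\colon\Omega^U_{2n+2}\to\SU_{2n}$ send a manifold to the zero set of a transverse section of its determinant line bundle. Let $\iota\colon\SU_*\to\Omega^U_*$ be the forgetful map, and put $\partial=\iota d$. Let $\W_*\subset\Omega^U_*$ consist of the classes all of whose Chern numbers involving $c_1^2$ vanish. The analogue of the Bott sequence is the exact sequence of Conner and Floyd \cite{CF66},
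\begin{equation}\label{eq:CF}
0\to\SU_{2n-1}\xrightarrow{\ \theta\ }\SU_{2n}\xrightarrow{\ \iota\ }\W_{2n}\xrightarrow{\ d\ }\SU_{2n-2}\xrightarrow{\ \theta\ }\SU_{2n-1}\to0,
\end{equation}
where $\theta$ generates $\SU_1=\Z_2$. The role of $Sq^2$ is played by the differential $\partial$ on $\W_*$.

\subsection{Main Results}
For a spin manifold $M$ of dimension $j$, put $\widetilde{T}=TM-j$. The \emph{$KO$-characteristic numbers} of $M$ are the indices in $KO_j$ of the Dirac operator twisted by integral polynomials in the exterior powers of $\widetilde T$. Twisting by
\[\bigotimes_{i\geq1}\Lambda_{-q^{2i-1}}\widetilde T\otimes S_{q^{2i}}\widetilde T\]
gives Ochanine's genus $\widehat\psi(M)\in KO_j[[q]]$; see \cite{Och91}. Recall that $KO_{8k}=\Z$ and $KO_{8k+2}=\Z_2$.

\begin{thm}\label{thm:main}
Let $n\geq1$ and $\alpha\in\SU_{2n}$. The following are equivalent:
\begin{enumerate}
\item[(Q1)] $\alpha$ contains a quasitoric $SU$-manifold;
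\item[(Q2)] $\alpha$ lies in the ideal of $SU$-flop bundles;
\item[(Q3)] $\alpha=dw$ for some $w\in\W_{2n+2}$ with $\varphi(w)=0$;
\item[(Q4)] $\varphi(\alpha)=0$; moreover, all $KO$-characteristic numbers of $\alpha$ are even if $n\equiv0\pmod 4$, and $\widehat\psi(\alpha)=0$ if $n\equiv1\pmod4$.
\end{enumerate}
\end{thm}

Let $Q_{2n}$ be the group of these classes, and let $K_{2n}$ be the kernel of $\varphi$ on $\SU_{2n}$. Write $p(k)$ for the number of partitions of $k$.

\begin{cor}\label{cor:index}
If $n\equiv2,3\pmod4$, then $Q_{2n}=K_{2n}$. In the remaining dimensions, with $e(k)=\lfloor k/2\rfloor+1$,
\[
K_{8k}/Q_{8k}\cong\Z_2^{\,p(k)-e(k)}\quad(k\geq1),\qquad K_{8k+2}/Q_{8k+2}\cong\Z_2^{\,e(k)}\quad(k\geq0).
\]
The torsion subgroup of $Q_{8k+2}$ is $\Z_2^{\,p(k)-e(k)}$.
\end{cor}

Thus Theorem \ref{thm:Tot} fails over $\Z$ even modulo torsion, and it first does so in dimension $24$. In dimension $26$ there is a quasitoric $SU$-manifold which bounds a stably complex manifold but no $SU$-manifold.

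The algebraic step behind Theorem \ref{thm:main} uses Stong's ring structure on $\W_*$, recalled in Theorem \ref{thm:W}.

\begin{thm}\label{thm:split}
The ring $\W_*$ has polynomial generators $x_1,x_3,x_4,x_5,\ldots$ such that each $x_n$ with $n\geq5$ is an integral combination of flop bundles, and
\[I:=\W_*\cap\ker\varphi=(x_5,x_6,\ldots).\]
Moreover $\W_*=R\oplus I$ as complexes, where $R=\Z[x_1,x_3,x_4]$.
\end{thm}

With $2$ inverted, related generators were studied by Bakuradze \cite{Bak23}. The image of $\varphi$ is closely tied to topological Jacobi forms \cite{BM25,LY24}. We do not use that theory, and we claim nothing new about the image.

Halving degrees gives a real counterpart of Theorem \ref{thm:main}.

\begin{thm}\label{thm:real}
For $n\geq1$, a class in $\Omega^{SO}_n$ contains an oriented small cover if and only if it has finite order. The small cover can be taken to be the real locus of a quasitoric $SU$-manifold.
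\end{thm}

Section \ref{sec:ker} collects the results we quote and proves Theorem \ref{thm:split}. Section \ref{sec:KO} compares \eqref{eq:CF} with the Bott sequence and proves (Q3) $\Leftrightarrow$ (Q4). Theorem \ref{thm:main} and Corollary \ref{cor:index} are proved in Section \ref{sec:Q}, and Theorem \ref{thm:real} in Section \ref{sec:real}.

\section{The kernel of the elliptic genus}\label{sec:ker}
Let $s_n$ be the Chern number given by the $n$-th power sum of the Chern roots. Put $m_n=\ell$ if $n+1$ is a power of a prime $\ell$, and $m_n=1$ otherwise. The following facts can be found in \cite[Chapter X]{Sto68}; for (1) and (2) see also \cite{CLP19}.

\begin{thm}[\cite{CF66,Sto68,ABP66}]\label{thm:W}\leavevmode
\begin{enumerate}
\item $\SU_j=0$ for odd $j\not\equiv1\pmod8$, and $\SU_{8k+1}\cong\Z_2^{\,p(k)}$. The ring $\SU_*\otimes\Q$ is polynomial on classes $y_n$ of degree $2n$, $n\geq2$, with $s_n(y_n)\neq0$.
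\item Let $V=[\CP^1]^2-[\CP^2]$. With the product $a*b=ab+2V\,\partial a\,\partial b$, the group $\W_*$ is a polynomial ring over $\Z$ on $x_1=[\CP^1]$ and classes $x_n\in\W_{2n}$, $n\geq3$, with $s_n(x_n)=\pm m_nm_{n-1}$. We have
\[\partial(a*b)=a*\partial b+\partial a*b-x_1*\partial a*\partial b,\]
$\partial x_1=2$, and the generators can be chosen with $\partial x_4=x_3$.
\item An $SU$-manifold bounds if and only if its Chern numbers and its $KO$-characteristic numbers vanish.
\end{enumerate}
\end{thm}

Note that $a*b=ab$ when $a$ or $b$ is a cycle. For $n\geq3$ the number $s_n$ vanishes on $*$-products of classes of positive degree. Hence $s_n(\W_{2n})=m_nm_{n-1}\Z$, and any class in $\W_{2n}$ with $s_n=\pm m_nm_{n-1}$ may serve as $x_n$.

\begin{thm}[\cite{Kri90,Hoh91,BPR10}; see also \cite{Tot00}]\label{thm:phi}\leavevmode
\begin{enumerate}
\item The genus $\varphi$ maps $\Omega^U_*\otimes\Q$ onto a polynomial ring with generators in degrees $2,4,6,8$.
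\item Let a compact connected Lie group act on a closed connected $SU$-manifold $X$, preserving the stably complex structure. Then every associated bundle with fiber $X$ over a closed stably complex manifold $Z$ has genus $\varphi(X)\varphi(Z)$.
\item $\varphi$ vanishes on quasitoric $SU$-manifolds of positive dimension.
\end{enumerate}
\end{thm}

\subsection{Flop bundles}
The fiber of a flop bundle is $\CP^3$ with the structure $2\mathcal{O}(1)\oplus2\mathcal{O}(-1)$. This is a quasitoric $SU$-manifold, so $\varphi$ vanishes on all flop bundles.

Call a flop bundle \emph{split} if $A$ and $B$ are sums of line bundles. Let $J\subset\Omega^U_*$ be the subgroup generated by split flop bundles. It is an ideal contained in $\ker\varphi$. If $D\subset Z$ is the zero set of a transverse section of $\Lambda$, then
\begin{equation}\label{eq:dE}
d[E(Z,A,B)]=[E(D,A|_D,B|_D)].
\end{equation}
The right side is an $SU$-flop bundle, since $\det TD=(\det TZ\otimes\Lambda^{-1})|_D$. In particular $\partial J\subset J$, and therefore $J\cap\W_*$ is an ideal for the product $*$.

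The calculation in the next proof follows \cite{Tot00}, but keeps track of the prime $2$.

\begin{prop}\label{prop:gen}
For every $n\geq5$ there is a class in $J\cap\W_{2n}$ with $s_n=m_nm_{n-1}$.
\end{prop}
\begin{proof}
Let $E=E(Z,A,B)$ be split, of dimension $2n$. Let $t_1,t_2$ be the Chern roots of $A$, let $t_3,t_4$ be those of $B^*$, and put $y=c_1(\mathcal O(1))$. Since $\dim Z=2n-6$, formula \eqref{eq:flop} gives
\[s_n(E)=\Bigl\langle (y+t_1)^n+(y+t_2)^n+(-1)^n(y+t_3)^n+(-1)^n(y+t_4)^n,[E]\Bigr\rangle.\]
Integration over the fiber sends $(y+t_j)^n$ to the part of polynomial degree $n-3$ in $\prod_{i\neq j}(1-t_j+t_i)^{-1}$. So $s_n(E)$ is the value on $[Z]$ of a fixed polynomial in the $t_i$.

We first apply Stong's projection to the base. Let $Z_1\subset Z\times\CP^1$ be dual to $\Lambda\boxtimes\mathcal O(1)$, and pull $A$ and $B$ back to $Z_1$. The determinant of the new flop bundle is pulled back from $\CP^1$, so its class lies in $J\cap\W_{2n}$. The map $Z_1\to Z$ has degree one, so $s_n$ is unchanged. It therefore suffices to show that the greatest common divisor $G$ of the numbers $s_n(E)$ divides $m_nm_{n-1}$.

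Take $Z=\CP^a\times\CP^b\times\CP^c$ with $a+b+c=n-3$. Let $t_1,t_2,t_3$ be the hyperplane classes, and let $t_4=0$. Put $g(i)=(-1)^i\binom{n-1}{i}$. Expanding the four products above, we find that $s_n(E)$ equals
\begin{equation}\label{eq:sn}
\sigma(a,b,c)=g(b+c+2)+g(a+c+2)-g(c)-1.
\end{equation}
Put $\Delta(i)=g(i)-g(i-1)=(-1)^i\binom ni$. For $a\geq1$ we have
\[\sigma(a-1,b,c+1)-\sigma(a,b,c)=\Delta(b+c+3)-\Delta(c+1).\]
Hence $\Delta(i)\equiv\Delta(j)\pmod G$ whenever $1\leq i$ and $i+2\leq j\leq n-1$. As $n\geq5$, all of $\Delta(1),\ldots,\Delta(n-1)$ are congruent. Taking differences once more, we see that $G$ divides $\binom{n+1}{i}$ for $2\leq i\leq n-1$.

Let $\ell^r$ be a prime power dividing $G$, with $r\geq1$. Suppose first that $\ell\mid n+1$. Then $\ell$ divides $\binom{n+1}{i}$ for all $0<i<n+1$, so $n+1=\ell^k$. Also $r=1$, because $\ell^2$ does not divide $\binom{\ell^k}{\ell^{k-1}}$ when $k\geq2$, nor $\binom{\ell}{2}$ when $k=1$. Thus $\ell^r\mid m_n$.

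Suppose now that $\ell\nmid n+1$. The identity $(n+1)\binom{n}{i-1}=i\binom{n+1}{i}$ and symmetry show that $\ell^r$ divides $\binom nj$ for all $0<j<n$. Thus $\ell^r\mid m_{n-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}
Choose $x_1,x_3,x_4$ as in Theorem \ref{thm:W}, and choose $x_n$ for $n\geq5$ by Proposition \ref{prop:gen}. The ideal $I'=(x_5,x_6,\ldots)$ satisfies
\[I'\subset J\cap\W_*\subset I,\qquad \W_*=R\oplus I'.\]
In particular $\varphi(\W_*)=\varphi(R)$.

The classes $x_1,y_2,y_3,y_4$ generate $\Omega^U_*\otimes\Q$ in degrees at most $8$. By Theorem \ref{thm:phi}(1), their images under $\varphi$ are algebraically independent. So $\varphi$ is injective on the subspace
\[\Q[y_2,y_3,y_4]\oplus x_1\Q[y_2,y_3,y_4]\subset\W_*\otimes\Q.\]
In complex degrees, this subspace has Poincar\'e series
\[\frac{1+t}{(1-t^2)(1-t^3)(1-t^4)}=\frac1{(1-t)(1-t^3)(1-t^4)},\]
which is that of $R$. Hence $\varphi$ is injective on $R$, and
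\begin{equation}\label{eq:IJ}
I'=J\cap\W_*=I.
\end{equation}
Finally, $\partial I\subset I$ by \eqref{eq:IJ}, and $\partial R\subset R$ by Theorem \ref{thm:W}(2). \qed

\section{Obstructions from the Bott sequence}\label{sec:KO}
In this section products in $R$ are $*$-products. Put
\[u=x_1^2\in R_4,\qquad v=x_4^2-x_1x_3x_4\in R_{16}.\]

\begin{lem}\label{lem:HR}
The homology of $(R,\partial)$ is $\Z_2[u,v]$.
\end{lem}
\begin{proof}
The classes $u,x_3,v$ are cycles, and $R$ is a free module over $\Z[u,x_3,v]$ with basis $1,x_1,x_4,x_1x_4$. We have
\[\partial x_1=2,\qquad\partial x_4=x_3,\qquad\partial(x_1x_4)=2x_4-x_3x_1.\]
This is the Koszul complex of the regular sequence $(2,x_3)$.
\end{proof}

Let $\psi\colon\Omega^{SO}_*\to\Q[[q]]$ be the twisted $\widehat A$-genus defined by the same series of bundles as $\widehat\psi$. It is the classical elliptic genus, and on $\Omega^U_*$ it factors through $\varphi$; see \cite{Och91,Hoh91}. We have
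\[\delta=\psi(\CP^2),\quad -8\delta\in1+24q\Z[[q]],\qquad \varepsilon=\psi(\mathbb{H}P^2)\in q+q^2\Z[[q]].\]
The next lemma is a case of the Rokhlin congruences of \cite{Zha93}. We give a short direct proof.

\begin{lem}\label{lem:Bott}
If $w\in\W_{8k+4}$, then $\psi(w)\in\Z[[q]]$ and $\widehat\psi(dw)=\psi(w)\bmod2$.
\end{lem}
\begin{proof}
Each coefficient of $\widehat\psi$ is induced by a map of spectra $f\colon MSU\to KO$. Let $C\eta$ be the cone of the Hopf map. Smashing with the cofibration $S^1\to S^0\to C\eta$ turns $MSU$ into the sequence \eqref{eq:CF} (see \cite{CP23}), and turns $KO$ into the Bott sequence. So $f$ induces a commutative square
\[\begin{CD}
\W_{8k+4}@>d>>\SU_{8k+2}\\
@V{f'}VV@VV{f}V\\
\pi_{8k+4}(KU)=\Z@>>>KO_{8k+2}=\Z_2.
\end{CD}\]
The lower map is reduction mod $2$, since $KO_{8k+3}=0$.

It remains to identify $f'$, up to sign, with the corresponding coefficient of $\psi$. This can be done rationally. By \eqref{eq:CF} and $d(x_1z)=2z$ for $z\in\SU_*$, the group $\W_{8k+4}$ is rationally spanned by $\SU_{8k+4}$ and $x_1\SU_{8k+2}$. On the first part, $f'$ is the complexified index, as required. On the second part $\psi$ vanishes. So does $f'$, because a nonzero multiple of $x_1$ comes from $\pi_2(C\eta)$ and $KO_{8k+2}$ is finite.
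\end{proof}

\begin{lem}\label{lem:inj}
The map $a\mapsto\widehat\psi(da)$ induces an injection $H_{8k+4}(R)\to\Z_2[[q]]$.
\end{lem}
\begin{proof}
The map kills boundaries, since $d\partial=d\iota d=0$. On cycles, $*$ is the usual product, so $\psi$ is multiplicative on them.

As $u=9[\CP^1]^2-8[\CP^2]$, we have $\psi(u)=-8\delta\equiv1\pmod2$. The cycle $b=2x_4-x_1x_3$ satisfies $b^2=4v+ux_3^2$, and $\psi(x_3)=0$ for dimensional reasons. Therefore $\psi(v)=\psi(x_4)^2$.

By evaluating on $\CP^2\times\CP^2$ and $\mathbb{H}P^2$, one checks that in dimension $8$
\[\psi=\widehat A\cdot(8\delta)^2+(\operatorname{sign}-64\widehat A)\,\varepsilon.\]
On $\W_8$ the $\widehat A$-genus equals the Todd genus, so it is an integer. On $\W_8$ we also have
\[s_4=2c_2^2+4c_1c_3-4c_4,\qquad 45\operatorname{sign}=3c_2^2-14c_1c_3+14c_4.\]
Since $s_4(x_4)=\pm10$, the number $c_2^2(x_4)$ is odd, and so is $\operatorname{sign}(x_4)$. Thus $\gamma=\psi(x_4)\bmod2$ is a nonconstant power series, and its powers are linearly independent over $\Z_2$.

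By Lemma \ref{lem:HR}, the group $H_{8k+4}(R)$ has the basis $u^{2k+1-4j}v^j$, $0\leq j\leq k/2$. By Lemma \ref{lem:Bott}, this basis maps to the series $\gamma^{2j}$.
\end{proof}

\begin{prop}\label{prop:34}
Conditions {\rm(Q3)} and {\rm(Q4)} are equivalent.
\end{prop}
\begin{proof}
If $n\not\equiv0\pmod4$, then $\theta\alpha=0$ by Theorem \ref{thm:W}(1). If $n\equiv0\pmod4$, the $KO$-characteristic numbers of $\theta\alpha$ are those of $\alpha$ reduced mod $2$. By Theorem \ref{thm:W}(3), the parity condition in (Q4) then says exactly that $\theta\alpha=0$.

Suppose that $\alpha=dw$ with $w\in I$. Then $\theta\alpha=0$ by \eqref{eq:CF}, and $\varphi(\alpha)=0$ because $\partial I\subset I$. If $n\equiv1\pmod4$, then $\widehat\psi(\alpha)=0$ by Lemma \ref{lem:Bott}, since $\psi(w)=0$.

Conversely, assume (Q4). By \eqref{eq:CF} and Theorem \ref{thm:split}, we can write
\begin{equation}\label{eq:dec}
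\alpha=da+dw,\qquad a\in R_{2n+2},\quad w\in I.
\end{equation}
Since $\iota\alpha\in I$, we have $\partial a\in R\cap I=0$. Thus $da\in\ker\iota=\theta\,\SU_{2n-1}$. This group is zero unless $n\equiv1\pmod4$. In that case $\widehat\psi(da)=\widehat\psi(\alpha)-\widehat\psi(dw)=0$, so $a$ is a boundary by Lemma \ref{lem:inj}. In all cases $da=0$, and $\alpha=dw$.
\end{proof}

\section{Quasitoric $SU$-manifolds and flops}\label{sec:Q}
By Theorem \ref{thm:W}(3), the bordism class of a simply connected $SU$-manifold depends only on the oriented manifold and its Chern classes. We use this below without further comment.

\begin{lem}\label{lem:group}
For $n\geq1$, the classes of quasitoric $SU$-manifolds form a subgroup of $\SU_{2n}$.
\end{lem}
\begin{proof}
Let $S=(S^2)^n$, with the omniorientation whose Chern classes vanish. It represents zero, and for $n=1$ there is no other quasitoric $SU$-manifold. Inverses are obtained by reversing the orientation.

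For $n\geq2$, the construction of \cite{BPR07} makes the oriented connected sum $M\#S\#M'$ into a quasitoric manifold whose Chern numbers are the sums of those of $M$ and $M'$. It has $c_1=0$ if $M$ and $M'$ do \cite{LP16}. Its $KO$-characteristic numbers are also additive, since they are spin bordism invariants. So it represents $[M]+[M']$.
\end{proof}

\begin{lem}\label{lem:splitflop}
The class of a split $SU$-flop bundle contains a quasitoric $SU$-manifold.
\end{lem}
\begin{proof}
Given line bundles $L_1,L_2,L_3$ on a stably complex manifold $Z$, put
\[L_4=(\det TZ\otimes L_1\otimes L_2\otimes L_3)^{-1}.\]
Then $E(Z,L_1\oplus L_2,L_3\oplus L_4)$ is canonically an $SU$-flop bundle, and every split $SU$-flop bundle has this form. The construction applies to bordisms as well, so it defines a homomorphism
\[\Omega^U_*\bigl((\CP^\infty)^3\bigr)\to\SU_{*+6}.\]

As an $\Omega^U_*$-module, the source is generated by the inclusions of products of three projective spaces. By \cite{BR01}, it is therefore generated as a group by elements with $Z$ quasitoric.

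Let $Z$ be quasitoric over a polytope $P$. The torus action lifts to each $L_i$, so $P(L_1\oplus L_2\oplus L_3^*\oplus L_4^*)$ is quasitoric over $P\times\Delta^3$. Reversing the coorientations of the two characteristic submanifolds corresponding to $L_3$ and $L_4$ gives the Chern classes of \eqref{eq:flop}. Lemma \ref{lem:group} completes the proof.
\end{proof}

\begin{lem}\label{lem:necessary}
The class of a quasitoric $SU$-manifold $X$ of positive dimension lies in $d(I)$.
\end{lem}
\begin{proof}
Let $T$ be the torus acting on $X$. By \cite{DJ91}, the group $H^2_T(X;\Z)$ is free on the classes $v_1,\ldots,v_m$ of the characteristic submanifolds, and $c_1^T(X)=v_1+\cdots+v_m$. As $c_1(X)=0$, this class is pulled back from some $f\in H^2(BT;\Z)$. The class $f$ is primitive, because $v_1+\cdots+v_m$ is.

Choose a principal $T$-bundle over $\CP^1$ on which $f$ has degree $-1$, and let $X'\to\CP^1$ be the associated bundle with fiber $X$. Then $\det TX'$ is the pull-back of $\mathcal O(2)\otimes\mathcal O(-1)=\mathcal O(1)$. Hence $[X']\in\W_*$ and $d[X']=[X]$. By Theorem \ref{thm:phi}, we have $\varphi(X')=\varphi(\CP^1)\varphi(X)=0$.
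\end{proof}

When $A$ and $B$ do not split, there need not be a circle action to play the role of $T$. We use $Sq^2$-cohomology instead.

\begin{lem}\label{lem:nonsplit}
The class of every $SU$-flop bundle lies in $d(I)$.
\end{lem}
\begin{proof}
Let $Y=MU(2)\wedge MU(2)$. By transversality, the bordism group of triples $(Z^j,A,B)$ with $\Lambda$ trivialized is $G_j=\widetilde\Omega^{SU}_{j+8}(Y)$.

Halving degrees identifies $(\widetilde H^*(MU(2);\Z_2),Sq^2)$ with $(\widetilde H^*(MO(2);\Z_2),Sq^1)$. The latter has the basis $w_1^aw_2^b$ with $a\geq0$ and $b\geq1$, and
\[Sq^1(w_1^aw_2^b)=(a+b)\,w_1^{a+1}w_2^b.\]
Its cohomology is spanned by the even powers of $w_2$. By the K\"unneth formula, the $Sq^2$-cohomology of $Y$ lies in degrees divisible by $8$.

Consider the Atiyah--Hirzebruch spectral sequence for $\widetilde\Omega^{SU}_*(Y)$. Since $Y$ has only even cells, the terms of odd total degree are the groups $\widetilde H_i(Y;\Z)\otimes\SU_{8k+1}$. The differential $d^2$ is the dual of $Sq^2$ tensored with multiplication by $\theta$. By \eqref{eq:CF}, the map $\theta\colon\SU_{8k}\to\SU_{8k+1}$ is onto, and $\theta\colon\SU_{8k+1}\to\SU_{8k+2}$ is injective. So the odd part of $E^3$ is the $Sq^2$-homology of $Y$ tensored with the groups $\SU_{8k+1}$. It follows that
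\[G_j=0\qquad\text{for odd } j\not\equiv1\pmod8.\]

Now let $E=E(Z,A,B)$ be an $SU$-flop bundle of dimension $2n$. If $n\equiv3\pmod4$, then $[E]$ satisfies (Q4), and Proposition \ref{prop:34} applies. Otherwise $\theta\cdot[Z,A,B]\in G_{2n-5}=0$. We use the Conner--Floyd sequence of $Y$, obtained by smashing $MSU\wedge Y$ with $S^1\to S^0\to C\eta$. It gives a triple $(Z',A',B')$ whose line bundle $\Lambda'$ is pulled back from $\CP^1$, and for which the zero set of a transverse section of $\Lambda'$ represents $[Z,A,B]$. The class of $E(Z',A',B')$ lies in $\W_*\cap\ker\varphi=I$, and $d$ maps it to $[E]$ by \eqref{eq:dE}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:IJ} and \eqref{eq:dE}, every class in $d(I)$ is an integral combination of split $SU$-flop bundles. This gives (Q3) $\Rightarrow$ (Q2). Together with Lemmas \ref{lem:group} and \ref{lem:splitflop}, it also gives (Q3) $\Rightarrow$ (Q1). The two converses are Lemmas \ref{lem:necessary} and \ref{lem:nonsplit}, and (Q3) $\Leftrightarrow$ (Q4) is Proposition \ref{prop:34}. \qed

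\subsection{Proof of Corollary \ref{cor:index}}
The first statement is immediate from (Q4).

In degree $8k$, the sequence \eqref{eq:CF} and Theorem \ref{thm:W}(1) show that $\iota$ identifies $\SU_{8k}$ with the cycles of $\W_{8k}$, and that $H_{8k}(\W_*)\cong\SU_{8k+1}$. Under this identification $K_{8k}$ consists of the cycles of $I$, and $Q_{8k}$ of the boundaries of $I$. Hence $K_{8k}/Q_{8k}=H_{8k}(I)$. By Theorem \ref{thm:split} and Lemma \ref{lem:HR}, this $\Z_2$-vector space has dimension $p(k)-e(k)$.

In degree $8k+2$, condition (Q4) gives $K_{8k+2}/Q_{8k+2}\cong\widehat\psi(K_{8k+2})$. Every class in $K_{8k+2}$ has the form \eqref{eq:dec} with $a$ a cycle. Conversely, for each cycle $a\in R_{8k+4}$ the class $da$ is torsion, so it lies in $K_{8k+2}$. By Lemma \ref{lem:inj}, the group $\widehat\psi(K_{8k+2})$ has dimension $e(k)$, and it is already the image of the torsion subgroup $\theta\,\SU_{8k+1}\cong\Z_2^{\,p(k)}$. The remaining statements follow. \qed

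\begin{exm}
The ideal $I$ vanishes below degree $10$, and $I_{10}=\Z x_5$. For $n=5$, formula \eqref{eq:sn} gives $\sigma(2,0,0)=5$, in agreement with $m_5m_4=5$. The group $Q_{10}$ is infinite cyclic, generated by a class with $s_5=5$. It has index $2$ in $K_{10}$.

The smallest $k$ with $p(k)>e(k)$ is $k=3$, where $p(3)=3$ and $e(3)=2$. So there is a class $\alpha\in\SU_{24}$ with $\varphi(\alpha)=0$ and $\theta\alpha\neq0$. It contains no quasitoric $SU$-manifold, although $2\alpha$ does. The class $\theta^2\alpha$ is nonzero by \eqref{eq:CF}, and $\widehat\psi(\theta^2\alpha)=\psi(\alpha)\bmod 2=0$. Hence $\theta^2\alpha$ contains a quasitoric $SU$-manifold of dimension $26$, all of whose Chern numbers vanish.
\end{exm}

\section{Oriented small covers}\label{sec:real}
Let $\mathfrak N_*$ be the unoriented bordism ring. Milnor \cite{Mil65} constructed a surjective ring homomorphism $h\colon\Omega^U_{2n}\to\mathfrak N_n$ such that the Stiefel--Whitney numbers of $h(z)$ are the Chern numbers of $z$ mod $2$. Let $\partial_1\colon\mathfrak N_{n+1}\to\mathfrak N_n$ take the submanifold dual to $w_1$. Comparing characteristic numbers gives $h\partial=\partial_1h$. By Wall \cite{Wal60}, the torsion subgroup of $\Omega^{SO}_*$ embeds in $\mathfrak N_*$ with image $\partial_1\mathfrak N_*$.

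\begin{lem}\label{lem:h}
Let $M$ be a quasitoric manifold with real locus $M_{\mathbb R}$. Then $h[M]=[M_{\mathbb R}]$, and $M_{\mathbb R}$ is orientable if $c_1(M)=0$.
\end{lem}
\begin{proof}
By \cite[Lemma 1.2]{CCP20}, there is a degree-halving ring isomorphism from $H^*(M;\Z_2)$ to $H^*(M_{\mathbb R};\Z_2)$ which matches the classes of the facets. By \cite{DJ91}, the total Chern class of $M$ and the total Stiefel--Whitney class of $M_{\mathbb R}$ are both the product of the factors $1+(\text{facet class})$. So the isomorphism takes $c_i(M)\bmod 2$ to $w_i(M_{\mathbb R})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
The tangent bundle of a small cover is stably a sum of real line bundles \cite{DJ91}. An oriented small cover of positive dimension therefore has zero Pontryagin numbers, and its class has finite order.

Conversely, let $\beta\in\Omega^{SO}_n$ have finite order. Its image in $\mathfrak N_n$ is $h(\partial z)$ for some $z\in\Omega^U_{2n+2}$. We may assume that $z\in\W_*$. Indeed, if $z=[N]$, the submanifold of $N\times\CP^1$ dual to $\det TN\boxtimes\mathcal O(1)$ lies in $\W_*$ and has the same image under $\partial$.

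Write $z=a+w$ with $a\in R$ and $w\in I$. By the proof of Lemma \ref{lem:HR}, the class $\partial a$ lies in the ideal $(2,x_3)$ of $R$. As $x_3$ is a cycle, $\partial a$ also lies in the ideal $(2,x_3)$ of $\Omega^U_*$. Since $\mathfrak N_3=0$, we get $h(\partial a)=0$.

By Theorem \ref{thm:main}, the class $dw$ contains a quasitoric $SU$-manifold $M$. By Lemma \ref{lem:h}, the small cover $M_{\mathbb R}$ is orientable and
\[[M_{\mathbb R}]=h(\partial w)=h(\partial z)\quad\text{in }\mathfrak N_n.\]
Both $\beta$ and the oriented class of $M_{\mathbb R}$ have finite order, and they have the same image in $\mathfrak N_n$. Hence they are equal. \qed

\end{document}
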